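\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}

\title[The intersection-weighted Erd\H{o}s--Ko--Rado theorem]
{A Short Proof of the Intersection-Weighted Erd\H{o}s--Ko--Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tompkins proved an inequality for arbitrary $k$-uniform families on
$n\ge k^2/4+5k+O(1)$ points which contains the Erd\H{o}s--Ko--Rado bounds for all
intersection sizes at once. We give a short proof, including the equality case,
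that uses only shifting and one averaging step. It yields the inequality for all
$n\ge k+\lfloor (k+1)^2/4\rfloor$, which is the exact range conjectured by Tompkins.
\end{abstract}

\maketitle

\section{Introduction}

Call a family of sets \emph{$t$-intersecting} if any two of its members share at
least $t$ points. The $k$-subsets of $[n]$ that contain a given $t$-set form such a
family, called a \emph{$t$-star}; the given set is its \emph{center}. Erd\H{o}s, Ko,
and Rado~\cite{EKR} showed that, for large $n$, no $t$-intersecting subfamily of
$\binom{[n]}{k}$ has more than the $\binom{n-t}{k-t}$ members of a $t$-star. The exact
range $n\ge (t+1)(k-t+1)$ is due to Frankl~\cite{Frankl} and Wilson~\cite{Wilson},
and Ahlswede and Khachatrian~\cite{AK} found the maximum for all smaller $n$.

Tompkins~\cite{T} combined the star bounds for the different values of $t$ into one
inequality. For any family $\F$ and any $A\in\F$, let
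$i_\F(A):=\min_{B\in\F}|A\cap B|$, and for $\F\subseteq\binom{[n]}{k}$ let
\[
\Phi_{n,k}(\F):=\sum_{A\in\F}\binom{n-i_\F(A)}{k-i_\F(A)}^{-1}.
\]

\begin{theorem}[Tompkins {\cite[Theorem~2]{T}}]\label{thm:T}
For some absolute constant $D$, all $k\ge1$ and all $n\ge k^2/4+5k+D$, every
$\F\subseteq\binom{[n]}{k}$ satisfies $\Phi_{n,k}(\F)\le1$. The families attaining
equality are the $c$-stars with $0\le c\le k$.
\end{theorem}

We give an elementary proof of this theorem in the following sharper form. Put
\[
n_0:=k+\left\lfloor\frac{(k+1)^2}{4}\right\rfloor
=k+\left\lceil\frac k2\right\rceil\left(\left\lfloor\frac k2\right\rfloor+1\right).
\]

\begin{theorem}\label{thm:main}
If $k\ge1$ and $n\ge n_0$, then every $\F\subseteq\binom{[n]}{k}$ satisfies
$\Phi_{n,k}(\F)\le1$. If $n>n_0$, then the families attaining equality are the
$c$-stars with $0\le c\le k$.
\end{theorem}

Since $k^2/4+5k>n_0$, Theorem~\ref{thm:T} follows with $D=0$.
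Theorem~\ref{thm:main} also confirms the conjecture made in~\cite[Section~6]{T}. For
$k\ge3$, neither of its two conditions on $n$ can be relaxed.

The proof in~\cite{T} estimates the sizes of the subfamilies
$\{A\in\F:i_\F(A)\ge t\}$. It draws on the complete nontrivial-intersection
theorem~\cite{AK-nt} and on three product theorems for cross-intersecting families
(see~\cite[Section~3]{T}), and it ends with an asymptotic analysis in three cases
and a separate argument for bounded $k$. Our proof assumes no intersection theorem
and treats all $k$ together. We shift the family, pass to its traces on an initial
segment $[m]$, and remove the point $m$ by declaring that a set contains $m$ exactly
when it misses another point $j$. On average over $j$ this does not decrease the
sum, unless the family is already simple enough to be evaluated directly.

The closest earlier argument is the generating set method of Ahlswede and
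Khachatrian~\cite{AK}; see also Filmus~\cite{Filmus} and Wu and Feng~\cite{WF}.
Removing the last relevant point and averaging over an omitted point both come from
that method. There the averaging is applied to generating sets of one size, which
depends on $t$, and the other sizes are exchanged in pairs. Here it is applied to all
sets at once, so that the operation does not depend on $t$. Kupavskii and
Shubin~\cite{KS} recently used a different random projection onto initial segments
to reprove and extend the theorem of~\cite{AK}. Our choice of $m$ is a variant of the
necessary intersection points of Gupta, Mogge, Piga, and Sch\"ulke~\cite{GMPS}.

Tompkins applied Theorem~\ref{thm:T} to extend a theorem of Hilton~\cite{Hilton},
and that extension inherits the larger range of $n$.

\begin{corollary}\label{cor:hilton}
Let $n\ge n_0$, let $\F_1,\dots,\F_\ell\subseteq\binom{[n]}{k}$, and let
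$t_1,\dots,t_\ell\in[k]$. Assume that $|A\cap B|\ge\max\{t_p,t_q\}$ whenever
$A\in\F_p$, $B\in\F_q$ and $p\ne q$. Then, with $M_s:=\max\{1,|\{p:t_p\le s\}|\}$,
\[
\sum_{p=1}^{\ell}|\F_p|\le\max_{0\le s\le k}M_s\binom{n-s}{k-s}.
\]
\end{corollary}

Section~\ref{sec:prelim} sets up notation and two facts about shifting. The averaging
step is in Section~\ref{sec:step}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Sharpness and Corollary~\ref{cor:hilton} are treated in
Sections~\ref{sec:sharp} and~\ref{sec:hilton}.

\section{Preliminaries}\label{sec:prelim}

Write $N:=n-k$. Until the end of Section~\ref{sec:proof} we assume $n\ge n_0$, that is,
\begin{equation}\label{eq:N}
N\ge a(k+1-a)\qquad\text{for every integer }a.
\end{equation}
These inequalities are strict if $n>n_0$. In particular $N\ge k$, $N\ge 2k-2$ and
$4N\ge k(k+2)$. We write $X+p$ for $X\cup\{p\}$ and $X-p$ for $X\setminus\{p\}$.
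Binomial coefficients with a negative lower entry are zero.

Let $w_t:=\binom{n-t}{k-t}^{-1}$ for all integers $t\le k$, including negative ones,
and let $w_t:=1$ for $t>k$. This sequence is nondecreasing, because
\begin{equation}\label{eq:w}
\frac{w_{t+1}}{w_t}=1+\frac{N}{k-t}\qquad(t<k).
\end{equation}
A set $X\subseteq[m]$ is the trace on $[m]$ of exactly $\binom{n-m}{k-|X|}$ members of
$\binom{[n]}{k}$. Accordingly, for $0\le m\le n$ and $\HH\subseteq2^{[m]}$ we define
\[
\Psi_m(\HH):=\sum_{X\in\HH}\binom{n-m}{k-|X|}\,w_{i_\HH(X)}.
\]
Thus $\Psi_n(\F)=\Phi_{n,k}(\F)$ for $\F\subseteq\binom{[n]}{k}$.

For $1\le p<q\le m$, the \emph{shift} $S=S_{pq}$ replaces each member $X$ of a family
having $q\in X$ and $p\notin X$ by $X-q+p$, unless that set is already a member. A
family is \emph{shifted} if no shift changes it. A shift that changes a family lowers
the sum of all elements of its members, so finitely many shifts make any family
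shifted. The next two lemmas adapt standard arguments
(see~\cite{EKR,Frankl-shift}). In both, $\sigma$ is the transposition of $p$ and $q$.

\begin{lemma}\label{lem:shift}
Every $\HH\subseteq2^{[m]}$ satisfies $\Psi_m(S\HH)\ge\Psi_m(\HH)$.
\end{lemma}

\begin{proof}
As in~\cite{T}, put $\G_t(\HH):=\{X\in\HH:i_\HH(X)\ge t\}$. With the positive numbers
$d_0:=w_0$ and $d_t:=w_t-w_{t-1}$ for $1\le t\le k$, we have
\begin{equation}\label{eq:levels}
\Psi_m(\HH)=\sum_{t=0}^{k}d_t\sum_{X\in\G_t(\HH)}\binom{n-m}{k-|X|}.
\end{equation}
A shift preserves the number of members of each size, so it suffices to show that
$S\G\subseteq\G_t(S\HH)$ for $\G:=\G_t(\HH)$.

Shifts preserve inclusion of families, so $S\G\subseteq S\HH$. Let $X\in S\G$ and
$Y\in S\HH$. At least one of $X,\sigma X$ is in $\G$, and both are if
$X\cap\{p,q\}=\{q\}$; the same holds for $Y$ and $\HH$. If $X$ and $Y$ meet $\{p,q\}$
in different singletons, it follows that $(X,Y)$ or $(\sigma X,\sigma Y)$ lies in
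$\G\times\HH$. Otherwise, applying $\sigma$ to one or both sets cannot increase the
size of their intersection. Either way $|X\cap Y|\ge t$.
\end{proof}

Every member $A$ of a $c$-star $\F$ has $i_\F(A)=c$, as $n\ge2k$. Hence stars satisfy
$\Phi_{n,k}(\F)=1$. The second lemma is needed only for the equality case.

\begin{lemma}\label{lem:unshift}
Let $n>2k$ and $\F\subseteq\binom{[n]}{k}$. If $\Phi_{n,k}(\F)=1$ and $S\F$ is a
$c$-star, then $\F$ is a $c$-star.
\end{lemma}

\begin{proof}
The shift decreases no level of~\eqref{eq:levels} and preserves the total. Thus
$|\G_c(\F)|=|\G_c(S\F)|=|\F|$, so $\F$ is $c$-intersecting. Let $C$ be the center of
$S\F$. We may assume $\F\ne S\F$, which forces $p\in C$ and $q\notin C$. Then $\F$
consists of all $k$-sets containing $C+q$ and, for each $(k-c)$-subset $R$ of
$V:=[n]\setminus(C+q)$, exactly one of $C\cup R$ and $\sigma C\cup R$. Disjoint sets
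$R$ make the same choice, since $|C\cap\sigma C|=c-1$. As $|V|\ge2(k-c)+1$, two sets
$R$ that differ by one exchange are both disjoint from a third. So all $R$ make the
same choice, and $\F$ is the star with center $C$ or $\sigma C$.
\end{proof}

\section{The averaging step}\label{sec:step}

Fix $m$ with $2\le m\le2k-1$, and put
\[
b_x:=\binom{n-m}{k-x},\qquad \gamma_x:=(m-1-x)\,b_x-x\,b_{x+1}.
\]

\begin{lemma}\label{lem:average}
Let $\HH\subseteq2^{[m]}$ be shifted. Put $f(X):=w_{i_\HH(X)}$ for $X\in\HH$ and
$f(X):=0$ otherwise. There are families $\HH_1,\dots,\HH_{m-1}\subseteq2^{[m-1]}$ with
\begin{equation}\label{eq:average}
\sum_{j=1}^{m-1}\bigl(\Psi_{m-1}(\HH_j)-\Psi_m(\HH)\bigr)
\ge\sum_{X\subseteq[m-1]}\gamma_{|X|}\bigl(f(X+m)-f(X)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $X\subseteq[m-1]$, let $X^j:=X$ if $j\in X$ and $X^j:=X+m$ if $j\notin X$. Define
\[
\HH_j:=\{X\subseteq[m-1]:X^j\in\HH\}.
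\]
Let $X,Y\in\HH_j$. If $j\in X\cup Y$, then $X\cap Y=X^j\cap Y^j$. If not, then
$X\cap Y=X^j\cap(Y+j)$, and $Y+j\in\HH$ because $Y+m\in\HH$ and $\HH$ is shifted.
Hence $i_{\HH_j}(X)\ge i_\HH(X^j)$. Summing over $X\subseteq[m-1]$, with $x=|X|$ and
$y=m-1-x$, and using $\binom{n-m+1}{k-x}=b_x+b_{x+1}$, we get
\begin{align*}
\sum_{j=1}^{m-1}\Psi_{m-1}(\HH_j)&\ge\sum_X(b_x+b_{x+1})\bigl(xf(X)+yf(X+m)\bigr),\\
(m-1)\Psi_m(\HH)&=\sum_X(x+y)\bigl(b_xf(X)+b_{x+1}f(X+m)\bigr).
\end{align*}
Now subtract.
\end{proof}

The next lemma shows that only the last coefficient, $\gamma_{m-1}=-(m-1)b_m$, can be
negative. Its second part will let a single other term of~\eqref{eq:average} cover
this loss.

\begin{lemma}\label{lem:coeff}
Let $x\ge0$ and $y\ge1$ be integers with $x+y=m-1$.
\begin{enumerate}
\item[(i)] We have $\gamma_x\ge0$. If $n>n_0$ and $x<k$, then $\gamma_x>0$.
\item[(ii)] If $y\ge2$ and $m\le k$, then
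$\gamma_x\,w_{x+1-y}>(m-1)\,b_m\,(w_{x+1}-w_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\ge k$, then $\gamma_x=yb_x\ge0$. So let $r:=k-x\ge1$. The identity
\begin{equation}\label{eq:b}
(k-z)\,b_z=(N-m+1+z)\,b_{z+1},
\end{equation}
taken at $z=x$, gives
\[
\gamma_x=\frac{b_{x+1}}{r}\bigl(y(N-y)-xr\bigr).
\]
Since $x+y\le2k-2\le N$, we have $b_{x+1}=\binom{N-y+r-1}{r-1}>0$. If $y<N$, then
by~\eqref{eq:N},
\[
y(N-y)\ge N-1\ge(x+1)r-1\ge xr,
\]
and the middle inequality is strict when $n>n_0$. If $y=N$, then $x=0$ and $N=2k-2$,
so $\gamma_x=0$ and $n=n_0$.

(ii) Now $y<r\le k\le N$. By~\eqref{eq:w} and~\eqref{eq:b}, the right-hand side is
$(x+y)(r-y)\,b_{x+y}\,w_x/r$, and the ratio of the left-hand side to it is
\[
Q\cdot\frac{b_{x+1}}{b_{x+y}}\cdot\frac{w_{x+1-y}}{w_x}
=Q\prod_{h=1}^{y-1}\frac{(N-h)(r+h)}{(r-h)(N+r+h)},
\qquad\text{where }Q:=\frac{y(N-y)-xr}{(x+y)(r-y)}.
\]
The factor with $h=1$ exceeds $\frac Nr\cdot\frac{r}{N+r}=\frac{N}{N+r}$. A factor with
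$h\ge2$ is at least $1$, since its numerator minus its denominator is
$2hN-r(r+h)$ and $4N\ge r(r+2)$. Finally, \eqref{eq:N} gives $N\ge(x+2)(r-1)$, whence
\[
y(N-y)-xr-(x+2y)(r-y)\ge(y-2)(xr+y)\ge0.
\]
Together with $N\ge(x+1)r$, this shows that
$Q\ge1+\frac{y}{x+y}\ge1+\frac1{x+1}\ge\frac{N+r}{N}$. So the ratio exceeds $1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

A family $\HH\subseteq2^{[m]}$ is an \emph{up-set} if it is closed under taking
supersets in $[m]$. Call $P\in\HH$ \emph{pivotal} if $|P|\le k$ and $P-m\notin\HH$.

\begin{proposition}\label{prop:main}
If $0\le m\le2k-1$ and $\HH\subseteq2^{[m]}$, then $\Psi_m(\HH)\le1$. The inequality is
strict if $n>n_0$ and $\HH\ne\{[m]\}$ is a shifted up-set with a pivotal member.
\end{proposition}

\begin{proof}
We use induction on $m$. Adding a superset of a member leaves $i_\HH$ unchanged on the
old members, so it does not decrease $\Psi_m$. Neither does a shift, by
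Lemma~\ref{lem:shift}. After applying these operations for as long as they change the
family, we may assume that $\HH$ is a shifted up-set. We may also assume that
$\Psi_m(\HH)>0$. Then the least size $s$ of a member is at most $k$, and $[s]\in\HH$.

\medskip
\noindent\emph{Case 1: $s\ge m-1$.} This includes the base cases $m\le1$. If $[s]$ is
the only member of size $s$, then $\HH$ consists of the supersets of $[s]$. Thus
$\Psi_m(\HH)=\binom{n-s}{k-s}w_s=1$, and there is no pivotal member unless
$\HH=\{[m]\}$. Otherwise $\HH$ consists of $[m]$ and at least two sets of size $m-1$.
Put $t:=m-2$ and $r:=k-t\ge1$. Then $i_\HH([m])=t+1$, and $i_\HH=t$ on the other
members, so
\begin{equation}\label{eq:J}
\begin{aligned}
\Psi_m(\HH)&\le(t+2)\,b_{t+1}w_t+b_{t+2}w_{t+1}\\
&=\frac{(t+2)rN}{(N+r)(N+r-1)}+\frac{r-1}{N+r-1}
=1-\frac{N\bigl(N-(t+1)r\bigr)}{(N+r)(N+r-1)}.
\end{aligned}
\end{equation}
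By~\eqref{eq:N} this is at most $1$, and less than $1$ if $n>n_0$.

\medskip
\noindent\emph{Case 2: $s\le m-2$.} By induction, the families in
Lemma~\ref{lem:average} satisfy $\Psi_{m-1}(\HH_j)\le1$. It therefore suffices to show
that the right-hand side of~\eqref{eq:average} is nonnegative, and positive under the
extra hypotheses. As $\HH$ is an up-set, $f(X+m)\ge f(X)$ for all $X$. By
Lemma~\ref{lem:coeff}(i), every term with $X\ne[m-1]$ is nonnegative. Both $[m-1]$ and
$[m]$ lie in $\HH$, and the remaining term is
\[
-(m-1)\,b_m\bigl(w_s-w_{s'}\bigr),\qquad\text{where }s':=\min_{Y\in\HH}|Y-m|\in\{s-1,s\}.
\]

If this term is zero, the sum is nonnegative. If in addition $n>n_0$ and $P$ is
pivotal, then $P-m\ne[m-1]$, and the term of $P-m$ is positive by
Lemma~\ref{lem:coeff}(i).

If it is not zero, then $m\le k$ and $s'=s-1$. So $X+m\in\HH$ for some
$X\subseteq[m-1]$ of size $x:=s-1$. Put $y:=m-s\ge2$. By the minimality of $s$ we have
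$X\notin\HH$, and $X+m$ meets every member of $\HH$ in at least $2s-m=x+1-y$ points.
The term of $X$ is therefore at least $\gamma_xw_{x+1-y}$, and the sum is positive by
Lemma~\ref{lem:coeff}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\F$ is nonempty. Suppose first that it is shifted. Let $m\ge0$ be
the least integer such that
\begin{equation}\label{eq:m}
|A\cap B\cap[m]|\ge i_\F(A)\qquad\text{for all }A,B\in\F,
\end{equation}
and let
\[
\HH:=\{X\subseteq[m]:X\supseteq B\cap[m]\text{ for some }B\in\F\}.
\]
This up-set is shifted: if $X\supseteq B\cap[m]$ and $p<q$ with $p\notin X$ and
$q\in X$, then $X-q+p$ contains the trace of $B$ or that of $B-q+p\in\F$.
By~\eqref{eq:m}, $i_\HH(A\cap[m])\ge i_\F(A)$ for all $A\in\F$. Grouping the members of
$\F$ by their traces gives $\Phi_{n,k}(\F)\le\Psi_m(\HH)$.

If $m\ge1$, then by minimality there are $A,B\in\F$ with $|A\cap B\cap[m-1]|<i_\F(A)$.
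By~\eqref{eq:m}, $m\in A\cap B$ and $B\cap[m-1]\notin\HH$, so $B\cap[m]$ is pivotal.
Moreover $[m]\subseteq A\cup B$, since for $j\in[m]\setminus(A\cup B)$ the members $A$
and $B-m+j$ would violate~\eqref{eq:m}. Thus $m\le2k-1$ in all cases, and
Proposition~\ref{prop:main} gives $\Phi_{n,k}(\F)\le1$.

If $n>n_0$ and $\Phi_{n,k}(\F)=1$, then $\HH=\{[m]\}$; this is trivial for $m=0$ and
follows from Proposition~\ref{prop:main} for $m\ge1$. So every $A\in\F$ contains
$[m]$, and $i_\F(A)=m$ by~\eqref{eq:m}. Hence $|\F|=\binom{n-m}{k-m}$, and $\F$ is an
$m$-star.

A general $\F$ becomes shifted after finitely many shifts, so the inequality follows
from Lemma~\ref{lem:shift}. If $n>n_0$ and $\Phi_{n,k}(\F)=1$, then all families in
this sequence have $\Phi_{n,k}=1$, and the last is a star. Since $n>2k$, we can apply
Lemma~\ref{lem:unshift} backwards along the sequence, and $\F$ is a star. We saw in
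Section~\ref{sec:prelim} that stars attain equality.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We recall the example used in~\cite[Section~6]{T}. Let $k\ge3$, $n>k$,
$t:=\lfloor k/2\rfloor$ and $r:=k-t$, and let $J$ consist of the $k$-sets with at least
$t+1$ points in $[t+2]$. Every member has $i_J\ge t$, and those containing $[t+2]$
have $i_J\ge t+1$. So $\Phi_{n,k}(J)$ is at least the quantity evaluated
in~\eqref{eq:J}, where now $(t+1)r=n_0-k$. Hence $\Phi_{n,k}(J)>1$ for $k<n<n_0$. At
$n=n_0$ the family $J$ attains equality in Theorem~\ref{thm:main}. It is not a star,
because it is $1$-intersecting and its members have no common point.

\section{A Hilton-type consequence}\label{sec:hilton}

The following deduction is that of~\cite[Section~7]{T}, with Theorem~\ref{thm:main} as
its input.

\begin{proof}[Proof of Corollary~\ref{cor:hilton}]
Let $\U:=\F_1\cup\dots\cup\F_\ell$, and let $\Lambda$ be the claimed upper bound.
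Suppose that $A\in\F_p\cap\F_q$ with $p\ne q$. As a member of $\F_q$, the set $A$ meets
every set of $\F_p$ in at least $t_p$ points, and as a member of $\F_p$ it does the
same for every other set of $\U$. So $t_p\le i_\U(A)$. It follows that a set $A\in\U$
with $i_\U(A)=s$ lies in at most $M_s\le\Lambda w_s$ of the families. Summing over $A$
gives $\sum_p|\F_p|\le\Lambda\,\Phi_{n,k}(\U)\le\Lambda$.
\end{proof}

\section{Use of automated tools}
The proofs and the text of this note were produced by an AI language model. They have
not been refereed or formally verified.

\end{document}
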